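\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bU}{\boldsymbol{U}}
\newcommand{\bV}{\boldsymbol{V}}
\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\bY}{\boldsymbol{Y}}
\newcommand{\calD}{{\cal D}}
\newcommand{\calE}{{\cal E}}
\newcommand{\calU}{{\cal U}}
\newcommand{\calV}{{\cal V}}
\newcommand{\calX}{{\cal X}}
\newcommand{\calY}{{\cal Y}}
\newcommand{\rmax}{\rho_{\max}}
\newcommand{\imax}{\imath_{\max}}
\allowdisplaybreaks

\begin{document}
\title{On the Capacity Loss of Finite--State Decoders\\ in the Semi--Deterministic Setting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An individual sequence is sent over a discrete memoryless channel of capacity
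$C$ and reconstructed by a decoder with $s$ states. The known lower bounds on
the expected distortion evaluate the $\ell$--th order empirical
distortion--rate function at $C$ plus a positive ``extra capacity''. We show
that this term can be made negative. For every channel with positive
dispersion, the bound holds at $C+(\ln s)/\ell-a\sqrt{\ln\ln s/\ln s}$, with
$a>0$, provided that the distortion or the reconstruction alphabet is small
enough relative to the channel noise. The order of the negative term is
optimal, and for the binary symmetric channel, so is the proviso. For general
channels, we give a bound without redundancy or delay terms that is
asymptotically attained for every sequence. As a by--product, block codes of
length $n$ for a binary symmetric source and channel, with rational bandwidth
expansion, approach a positive limiting distortion at the rate
$\Theta(\sqrt{\ln n/n})$. This answers a question of Kochman, Ordentlich and
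Polyanskiy.
\end{abstract}

\section{Introduction}

The theory of coding individual sequences by finite--state machines was
founded by Ziv and Lempel (see, e.g., \cite{ZL78}). In \cite{Ziv80}, Ziv
considered the transmission of such a sequence over a probabilistic memoryless
channel, which is now called the {\it semi--deterministic setting}. Merhav
\cite{Merhav14} identified gaps in the converse proof of \cite{Ziv80} and
derived a new converse for an arbitrary encoder and a decoder with $s$ states,
a modulo--$\ell$ counter and delay $d$. In the notation of Section 2, Theorem 1
of \cite{Merhav14} bounds the expected distortion $\bar D$ by
\begin{equation}
\label{old}
\bar D\ge\hat D_\ell\left(C+\frac{2\ln s+d\ln M}{\ell}+\delta_1(\ell,n)\right).
\end{equation}
Here $\hat D_\ell$ is the distortion--rate function of the empirical
distribution of the source $\ell$--blocks, and $\delta_1(\ell,n)$ is
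exponential in $\ell$ and decays like $1/\sqrt n$. The best subsequent bound
known to us is \cite[Theorem 2]{Merhav22}. It assumes that the encoder is also
a finite--state machine, with $s_{\rm e}$ states, and it allows side
information at the decoder. Without side information, it reads
\begin{equation}
\label{old2}
\bar D\ge\hat D_\ell\left(C+\frac{\ln s}{\ell}
+\frac{s_{\rm e}J^\ell\ln L}{\sqrt n}+o(1)\right)-\frac{\rmax d}{\ell}.
\end{equation}
The recent work \cite{Merhav26} treats a different model, in which the noise
is an individual sequence too.

The starting point of this paper is that in both (\ref{old}) and (\ref{old2}),
the states only add to the capacity. When $n$ and then $\ell$ grow, $s$
disappears from the bounds. They therefore cannot distinguish a decoder with
two states from one with unlimited memory, although a small memory should make
it hard to operate near capacity. (The question of the rates attainable with a
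limited decoder memory is also raised in the survey \cite{BOS24}.) Our main
result, Theorem 2, states that
\begin{equation}
\label{new}
\bar D\ge\hat D_\ell\left(C+\frac{\ln s}{\ell}-a\sqrt{\frac{\ln\ln s}{\ln s}}\right),
\end{equation}
where $a>0$ does not depend on the sequence, the encoder, $s$, $\ell$, $n$ or
$d$. The order of the last term cannot be improved. Some hypothesis is
necessary, because uncoded transmission is sometimes optimal \cite{GRV03}.
Ours compares the distortion level, or the size of the reconstruction
alphabet, with a noise entropy of the channel, and it is sharp for the binary
symmetric channel (BSC). We also prove a bound that needs no hypothesis on the
channel (Theorem 1). It removes the redundancy and delay terms of (\ref{old})
and (\ref{old2}), and unlike them, it is asymptotically tight for every
sequence.

The closest earlier result of the type (\ref{new}) concerns block codes for a
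random source. Kochman, Ordentlich and Polyanskiy \cite{KOP20} showed that for
a binary symmetric source over a BSC with bandwidth expansion, the expected
distortion at block length $n$ exceeds its limit by $\Omega(n^{-1/2})$.
Separate source and channel coding gives $O(\sqrt{\ln n/n})$, and they left the
true order open. Corollary 3 shows that it is the latter, for every rational
expansion ratio.

From \cite{KOP20} we take the idea of examining a code on a slightly perturbed
channel. In place of their broadcast bound, we use the derivative formula
behind the generalized area theorem \cite{MMRU09}, together with independent
samples from the posterior, a standard device in statistical physics
\cite{MM09}. Our key lemma is related to the near--independence of the outputs
of good codes \cite{SV97}, and to the result of Wu and Xie \cite{WX09} that the
output of a random code above capacity cannot be compressed below its
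single--letter entropy.

The paper is organized as follows. Section 2 describes the model. Section 3
gives the bound for general channels. Section 4 proves (\ref{new}) and a
version of it in terms of the Lempel--Ziv complexity. Section 5 gives the
matching upper bounds and states what remains open.

\section{Problem Formulation and Notation}

Logarithms are natural, and $h(\cdot)$ is the binary entropy function. The
source, channel input, channel output and reconstruction alphabets are
$\calU$, $\calX$, $\calY$ and $\calV$, of finite sizes $J$, $K$, $L$ and $M$.
The distortion measure $\rho$ is extended additively to vectors. After
subtracting a constant, we may assume that its minimum is $0$, and we denote
its maximum by $\rmax>0$.

The channel $W(y|x)$ is memoryless and has capacity $C>0$, and each output can
be reached from some input. Let $\Pi$ be the set of capacity--achieving input
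distributions and let $Q$ be their common output distribution. Whenever
$W(y|x)>0$, put $\imath(x,y)=\ln[W(y|x)/Q(y)]$, and let $\imax$ be the maximum
of $|\imath|$. Recall that $\sum_yW(y|x)\imath(x,y)\le C$ for all $x$, with
equality on the support of each $P\in\Pi$. The dispersion of the channel
\cite{PPV10} is
$$\sigma^2=\min_{P\in\Pi}\sum_{x,y}P(x)W(y|x)[\imath(x,y)-C]^2.$$

An arbitrary encoder maps the individual sequence $u^n$ to a channel input
$x^{n+d}$. The decoder has $s$ states and obeys
\begin{equation}
v_{t-d}=f_\tau(z_t,y_t),\qquad z_{t+1}=g_\tau(z_t,y_t),\qquad
\tau=t\bmod\ell .
\end{equation}
A decoder with a modulo--$\ell$ counter is also one with a counter modulo any
multiple of $\ell$, and a decoder without a counter fits this model for every
$\ell$. Its performance is
$\bar D=\frac1n\sum_{t=1}^n\bE\rho(u_t,V_t)$. (If the channel is stopped at time
$n$ and the last $d$ reconstruction symbols are set arbitrarily, as in
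\cite{Merhav14}, then $\bar D$ changes by at most $d\rmax/n$.)

Let $\ell$ divide $n$, and draw $S$ uniformly from $\{0,\ldots,n/\ell-1\}$,
independently of the channel. Let $U^\ell$ and $V^\ell$ be the source and the
reconstruction at positions $S\ell+1,\ldots,S\ell+\ell$. Let $X^\ell$ and
$Y^\ell$ be the channel input and output at times
$S\ell+d+1,\ldots,S\ell+d+\ell$, and let $Z_0$ be the state at the first of
these times. We will use three facts.
\begin{enumerate}
\item $U^\ell$ and $X^\ell$ are functions of $S$. The law of $U^\ell$ is the
empirical distribution of the source blocks, and
$\bE\rho(U^\ell,V^\ell)=\ell\bar D$.
\item Given $(S,Z_0)$, the law of $Y^\ell$ is $W^\ell(\cdot|X^\ell)$, because
$Z_0$ depends only on earlier outputs.
\item $V^\ell$ is produced from $(Z_0,Y^\ell)$ by an $s$--state machine that
does not depend on $S$, because all blocks begin at the same phase of the
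counter.
\end{enumerate}

For a test channel $\Gamma$ from $\calU^\ell$ to $\calV^\ell$, let
$\tilde V^\ell$ be its response to $U^\ell$ and let ${\rm Cap}(\Gamma)$ be its
capacity. Define
\begin{align}
\hat D_\ell(R)&=\min\left\{\tfrac1\ell\bE\rho(U^\ell,\tilde V^\ell):~
I(U^\ell;\tilde V^\ell)\le\ell R\right\},\\
\check D_\ell(R)&=\min\left\{\tfrac1\ell\bE\rho(U^\ell,\tilde V^\ell):~
{\rm Cap}(\Gamma)\le\ell R\right\}.
\end{align}
Clearly, $\check D_\ell\ge\hat D_\ell$. Both functions are convex and
non--increasing, with values in $[0,\rmax]$. Hence each of them satisfies
\begin{equation}
\label{lip}
D(R-x)\le D(R)+\frac{x\rmax}{R},\qquad 0\le x\le R .
\end{equation}
We also define
\begin{equation}
\Phi(D)=\max\{H(V|U):~\bE\rho(U,V)\le D\},\qquad
\omega(s)=\sqrt{\frac{\ln\ln s}{\ln s}},
\end{equation}
where the maximum is over all joint distributions on $\calU\times\calV$. The
function $\Phi$ is concave and non--decreasing. Whenever $\omega(s)$ appears,
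we assume $s\ge16$. This is harmless, since states may be left unused.

Finally, for an infinite sequence $\bu$ and a fixed delay, $\calD_s(\bu)$
denotes the limit superior, as $n\to\infty$, of the least $\bar D$ attainable
for $u^n$ by an $s$--state decoder without a counter. In such limits, an
incomplete last block has no effect and will be ignored.

\section{A Distortion Bound for General Channels}

Our first result requires no assumptions beyond those of Section 2.

\begin{theorem}
For every $u^n$, every encoder, every delay, and every decoder with $s$ states
and a modulo--$\ell$ counter,
\begin{equation}
\bar D\ge\check D_\ell\left(C+\frac{\ln s}{\ell}\right)
\ge\hat D_\ell\left(C+\frac{\ln s}{\ell}\right).
\end{equation}
\end{theorem}

The weaker of these two bounds already contains (\ref{old}), as well as
(\ref{old2}). The passage from $\hat D_\ell$ to $\check D_\ell$ is a further
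gain of first order. It reflects the fact that a finite memory cannot save
unused capacity for a later part of the sequence. For example, take Hamming
distortion, $C=\frac12\ln2$ and $s\ge2$. Let the first half of a binary $u^n$
be all zeros, and let the second half contain all $\ell$--blocks equally
often. Then $H(U^\ell)\le\ln2+\ell C$, so (\ref{old}) and (\ref{old2}) are
trivial. The capacity constraint, however, applies to the second half on its
own. Theorem 1 thus gives
$\bar D\ge\frac12h^{-1}(\frac12\ln2-\frac{\ln s}{\ell})$ whenever the argument
is positive.

For general channels, the term $(\ln s)/\ell$ cannot be reduced. Take a
noiseless channel, Hamming distortion, $\calU=\calV=\calX\times\{0,1\}$, and
$s\le2^\ell$. Let the second component of the source cycle through $s$
distinct $\ell$--blocks, each paired equally often with every block of the
first component. Then $H(U^\ell)=\ell C+\ln s$, and yet $s$ states suffice for
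perfect reconstruction.

\vspace{0.3cm}\noindent
{\it Proof of Theorem 1.}
Facts 2 and 3 remain true if $S$ is given an arbitrary distribution. Under any
such distribution,
\begin{equation}
\label{basic}
I(U^\ell;V^\ell)\le I(S;Z_0)+I(S;Y^\ell|Z_0)\le\ln s+\ell C .
\end{equation}
Let $\Gamma$ be the conditional law of $V^\ell$ given $U^\ell$ when $S$ is
uniform. Every distribution on the blocks that occur in $u^n$ is induced by a
distribution of $S$ that gives equal weights to blocks of equal content, and
such a reweighting does not change $\Gamma$. Hence (\ref{basic}) bounds
${\rm Cap}(\Gamma)$. For blocks that do not occur, repeat an existing row of
$\Gamma$, which leaves its capacity unchanged. The distortion of $\Gamma$ is
$\bar D$, and the theorem follows. $\Box$

\section{Distortion Bounds for Noisy Channels}

We first define the noise entropy $N(W)$ that enters our hypothesis. For many
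channels it is simply $H(Y|X)$, as Proposition 1 will show.

A {\it direction} is a function $\psi(x,y)$ with $|\psi|\le1$ and
$\sum_yW(y|x)\psi(x,y)=0$ for all $x$. It defines the channels
$$W_\eta(y|x)=W(y|x)[1+\eta\psi(x,y)],\qquad 0\le\eta\le\tfrac12,$$
all of which have the same support as $W$. For an input distribution $\pi$, let
$I_\eta(\pi)$ be the mutual information across $W_\eta$, and let $\mu_{\pi,y}$
be the posterior distribution of the input given the output $y$.
Differentiation gives
\begin{equation}
\label{gamma}
\gamma_\eta(\pi):=-\frac{\partial I_\eta(\pi)}{\partial\eta}
=-\sum_{x,y}\pi(x)W(y|x)\psi(x,y)\ln\mu_{\pi,y}(x).
\end{equation}
With $0\ln0=0$, this is continuous in $(\pi,\eta)$, and hence bounded.

Now let $\pi$ itself be random, with law $\nu$ and mean $\bar\pi$. Draw $X$
from $\pi$, then $Y$ from $W_\eta(\cdot|X)$, and then $X_1',\ldots,X_k'$
independently from $\mu_{\pi,Y}$. Put
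\begin{equation}
\label{Nk}
N_k(\nu,\eta)=I(Y;X_1',\ldots,X_k'|X).
\end{equation}
The joint law of these variables is the $\nu$--integral of a continuous
function of $(\pi,\eta)$. Therefore $N_k$ is continuous in $(\nu,\eta)$, where
the laws $\nu$ carry the weak topology, in which they form a compact set. Call
$\nu$ {\it admissible} for $\psi$ if
$$\bar\pi\in\Pi\quad\mbox{and}\quad\bE\gamma_0(\pi)\ge\gamma_0(\bar\pi).$$
The admissible laws form a compact set, which contains the point mass at each
$P\in\Pi$. We define
\begin{equation}
N(W)=\sup_{\psi,\,k}~\min_{\nu\ {\rm admissible}}N_k(\nu,0).
\end{equation}

\begin{proposition}
(a) If $\sigma^2>0$, then $N(W)>0$.

(b) Suppose that $\Pi=\{P^*\}$ and that some output can be reached from every
input. Then $N(W)=H(\tilde Y|X)$ and $C+N(W)=H(\tilde Y)$, where $X\sim P^*$
and $\tilde Y$ is the channel output after merging the letters that induce the
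same posterior.
\end{proposition}

The proof is in the Appendix. In particular, $N(W)=h(p)$ for a BSC with
crossover probability $p\in(0,\frac12)$, and also for a binary erasure channel
with erasure probability $p\in(0,1)$. We can now state the main result.

\begin{theorem}
Let $D_0>0$ satisfy
\begin{equation}
\label{hyp}
\min\{\Phi(D_0),~\ln M-C\}<N(W).
\end{equation}
There are constants $a>0$ and $A$, depending only on $W$, $\rho$ and $D_0$,
with the following property. For every $u^n$, every encoder, every delay, and
every decoder with $s$ states and a modulo--$\ell$ counter, where
$\ell\ge A\ln s$,
\begin{equation}
\label{main}
\bar D\ge\min\left\{D_0,~
\hat D_\ell\left(C+\frac{\ln s}{\ell}-a\,\omega(s)\right)\right\}.
\end{equation}
\end{theorem}

If $\ln M<C+N(W)$, we may take $D_0=\rmax$, and then (\ref{new}) holds for
every distortion measure at every distortion level. If $M$ is larger, then
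(\ref{hyp}) still holds for small $D_0$, provided that $\sigma^2>0$ and that
each source letter has at most one reproduction with zero distortion, since
then $\Phi(D)\to0$ as $D\to0$. The condition on $\ell$ can be met by passing
to a multiple of the period. For large $s$, the total correction to $C$ is
negative as soon as $\ell\ge(\ln s)^{3/2}$. Unlike the corrections in
(\ref{old}) and (\ref{old2}), it persists as $\ell\to\infty$.

The strict inequality in (\ref{hyp}) cannot be relaxed. For a BSC, binary
Hamming distortion and $D_0>p$, the two sides of (\ref{hyp}) are equal. If
$u^n$ contains all $\ell$--blocks equally often, then uncoded transmission
attains $\bar D=p=\hat D_\ell(C)$, which violates (\ref{main}) for large
$\ell$.

The proof rests on the lemma below. It says that if a function of the channel
output retains almost the full capacity, then on a slightly perturbed channel,
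this function must describe the noise as well. Over a window of length
proportional to $\ln s$, a finite--state decoder cannot afford to do so.

Let $\bX=(X_1,\ldots,X_T)$ be a random channel input and let $\bY$ be the
output. A subscript $\eta$ will mean that $W$ is replaced by $W_\eta$, with the
law of $\bX$ unchanged. Throughout,
$$\eta\le\eta_1:=\tfrac12\sqrt{(\ln T)/T}.$$
The likelihood ratio $\Lambda=\prod_t[1+\eta\psi(X_t,Y_t)]$ then satisfies
$\bE\Lambda^2\le(1+\eta^2)^T\le T^{1/4}$. By the Cauchy--Schwarz inequality,
every random variable $B\ge0$ satisfies
\begin{equation}
\label{cm}
(\bE_\eta B)^2\le T^{1/4}\,\bE B^2 .
\end{equation}

\begin{lemma}
For every $N'<N(W)$, there are a direction $\psi$ and constants $c_0>0$ and
$T_0$ such that the following holds for all $T\ge T_0$. If $\bX$ has any
distribution, $F$ is any function of $\bY$, and
\begin{equation}
\label{near}
I(\bX;F)\ge TC-c_0\sqrt{T\ln T},
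\end{equation}
then for some $\eta\in(0,\eta_1)$,
\begin{equation}
\label{lem}
H_\eta(F|\bX)\ge TN'\qquad\mbox{and}\qquad H_\eta(F)\ge T(C+N').
\end{equation}
\end{lemma}

In particular, a function with at most $e^{TR}$ values, where $R<C+N(W)$,
falls short of $TC$ by $\Omega(\sqrt{T\ln T})$. For the channels of Proposition
1(b), this threshold is exact: when $R>H(\tilde Y)$ and the input is i.i.d.,
$F$ can describe $\tilde Y^T$ with exponentially small error probability.

\vspace{0.3cm}\noindent
{\it Proof of Lemma 1.}
Choose $\psi$, $k$ and $\delta>0$ such that $N_k(\nu,0)>N'+\delta$ for all
admissible $\nu$. There is $c_0>0$ such that
\begin{equation}
\label{compact}
\left.\begin{array}{c}
\eta\le c_0,\quad I_0(\bar\pi)\ge C-c_0,\\
\bE\gamma_\eta(\pi)\ge\gamma_\eta(\bar\pi)-2c_0
\end{array}\right\}
\quad\Longrightarrow\quad N_k(\nu,\eta)\ge N'+\delta .
\end{equation}
Indeed, otherwise a limit point of counterexamples, as $c_0\to0$, would be an
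admissible law with $N_k(\nu,0)\le N'+\delta$. Let $\Delta=c_0\sqrt{T\ln T}$,
and let $T$ be so large that $\eta_1\le c_0$. All $o(T)$ terms below are
uniform in the law of $\bX$ and in $F$.

{\it Step 1: Choice of $\eta$.}
Let $G(\eta)$ be the mutual information between $\bX$ and $\bY$ across
$W_\eta$, and let $\bar P$ be the average of the marginals of $\bX$. The
function $\phi(\eta)=TI_\eta(\bar P)-G(\eta)$ is smooth and non--negative. By
(\ref{near}),
$$TC-\Delta\le I(\bX;F)\le G(0)\le TI_0(\bar P)\le TC .$$
It follows that
\begin{equation}
\label{three}
I_0(\bar P)\ge C-c_0,\qquad\phi(0)\le\Delta,\qquad I(\bX;\bY|F)\le\Delta .
\end{equation}
By the mean value theorem, there is $\eta\in(0,\eta_1)$ with
$\phi'(\eta)\ge-\Delta/\eta_1=-2c_0T$.

To compute $\phi'$, let $\bY_{-t}$ be $\bY$ without its $t$--th coordinate, and
let $\pi_t$ be the conditional law of $X_t$ given $\bY_{-t}$. Give each channel
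use its own parameter, and write
$$I(\bX;\bY)=I(\bX;\bY_{-t})+I(X_t;Y_t|\bY_{-t}).$$
Neither the first term nor $\pi_t$ depends on the parameter of the $t$--th
use. Hence, as in \cite{MMRU09},
\begin{equation}
\label{gexit}
G'(\eta)=-\sum_{t=1}^T\bE_\eta\gamma_\eta(\pi_t).
\end{equation}
Let $\nu$ be the law of $\pi_\tau$ under $W_\eta$, where $\tau$ is uniform on
$\{1,\ldots,T\}$. Its mean is $\bar\pi=\bar P$, and
$\phi'(\eta)=T[\bE\gamma_\eta(\pi)-\gamma_\eta(\bar\pi)]$. All the conditions in
(\ref{compact}) therefore hold, and $N_k(\nu,\eta)\ge N'+\delta$.

{\it Step 2: Posterior samples.}
In this step, the channel is $W_\eta$. Given $(\bX,\bY)$, draw $k$ independent
samples from the conditional law of $\bX$ given $\bY$. Denote their collection
by $\bX'$, and the collection of their $t$--th coordinates by $\bX'_t$. The
posterior of $X_t$ given $\bY$ is $\mu_{\pi_t,Y_t}$. Thus
$(X_\tau,Y_\tau,\bX'_\tau)$ has the joint law that defines (\ref{Nk}). Since
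the channel is memoryless,
\begin{align*}
I(\bY;\bX'|\bX)&=\sum_tH(Y_t|X_t)-H(\bY|\bX,\bX')\\
&\ge\sum_t\left[H(Y_t|X_t)-H(Y_t|X_t,\bX'_t)\right]\\
&\ge T\left[H(Y_\tau|X_\tau)-H(Y_\tau|X_\tau,\bX'_\tau)\right]
=TN_k(\nu,\eta).
\end{align*}
On the other hand, each sample has the same joint law with $\bY$ as $\bX$ does,
so
\begin{align*}
I(\bY;\bX'|\bX)&\le H(F|\bX)+H(\bX'|\bX,F)-H(\bX'|\bX,\bY)\\
&\le H(F|\bX)+k[H(\bX|F)-H(\bX|\bY)].
\end{align*}
Combining the two, we get
\begin{equation}
\label{replica}
H_\eta(F|\bX)\ge T(N'+\delta)-kI_\eta(\bX;\bY|F).
\end{equation}

{\it Step 3: Change of measure.}
We show that $I_\eta(\bX;\bY|F)=o(T)$. Let $P$ and $P_\eta$ be the joint laws
of $(\bX,\bY)$ under $W$ and $W_\eta$, and put
$\xi=\ln[P(\bX|\bY)/P(\bX|F)]$. By (\ref{three}), $\bE\xi\le\Delta$. Also,
$\bE e^{-\xi}\le1$, so the positive part of $\xi$ satisfies
$\bE\xi^+\le\Delta+1$. Since $\xi\le-\ln P(\bX|F)$ and $\bX$ takes at most $K^T$
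values, we have $\Pr\{\xi>T\ln K+x\}\le e^{-x}$ for $x\ge0$. Hence
$\xi^+=B_1+B_2$, where $B_1=\min\{\xi^+,T\ln K\}$,
$$\bE B_1^2\le(\Delta+1)T\ln K\qquad\mbox{and}\qquad\bE B_2^2\le2 .$$
Applying (\ref{cm}) to both parts gives
$$\bE_\eta\xi\le T^{1/8}\left[\sqrt{(\Delta+1)T\ln K}+\sqrt2\right]
=O\left(T^{7/8}(\ln T)^{1/4}\right).$$
Moreover,
\begin{align*}
I_\eta(\bX;\bY|F)&=\bE_\eta\xi+\bE_\eta\ln\frac{P_\eta(\bX|\bY)}{P(\bX|\bY)}
-\bE_\eta\ln\frac{P_\eta(\bX|F)}{P(\bX|F)}\\
&\le\bE_\eta\xi+D(P_\eta\|P)\le\bE_\eta\xi+\ln\bE\Lambda^2=o(T).
\end{align*}

By (\ref{replica}), we now have $H_\eta(F|\bX)\ge T(N'+\delta)-o(T)$. By
(\ref{gexit}) and the boundedness of $\gamma$, we also have
$G(\eta)\ge G(0)-O(\eta T)=TC-o(T)$. Hence
$I_\eta(\bX;F)=G(\eta)-I_\eta(\bX;\bY|F)\ge TC-o(T)$. These two estimates give
(\ref{lem}) for large $T$. $\Box$

\vspace{0.3cm}\noindent
{\it Proof of Theorem 2.}
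We may assume that $\bar D\le D_0$. Since $\Phi$ is continuous at $D_0$, we
can choose $D_2>D_1>D_0$, $N'<N(W)$ and $\epsilon>0$ such that
\begin{equation}
\label{margin}
\min\{\Phi(D_2),~\ln M-C\}<N'-\epsilon .
\end{equation}
Take $\psi$, $c_0$ and $T_0$ from Lemma 1, and put
$$\delta=\frac{D_2-D_1}{2},\qquad\lambda=\frac{C}{2\rmax},\qquad
T_*=\lceil A\ln s\rceil .$$
Here $A\ge\max\{3,T_0,1/\epsilon,2/(\lambda\delta)\}$ is a constant, which will
be increased once more below.

Divide $\{1,\ldots,\ell\}$ into consecutive windows of lengths
$T_1,\ldots,T_m\in[T_*,2T_*)$. Let $\bU_j,\bX_j,\bY_j,\bV_j$ be the parts of
$U^\ell,X^\ell,Y^\ell,V^\ell$ in window $j$. Let $Z_j$ be the state after that
window, and let $\theta_j=\rho(\bU_j,\bV_j)/T_j$.

We will construct, recursively, auxiliary messages $B_1,\ldots,B_m$. The
message $B_j$ determines the true state $Z_j$ and a reproduction $\bV_j^*$ of
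$\bU_j$, which is at least as good as $\bV_j$. The actual system is left
untouched. Put $G_j=(Z_0,B_1,\ldots,B_j)$. No message uses later channel
outputs, so given $(S,G_{j-1})$, the law of $\bY_j$ is $W^{T_j}(\cdot|\bX_j)$.

Fix $j$ and a value of $G_{j-1}$. Until further notice, we condition on this
value and drop the index $j$. The initial state of the window is then fixed,
so $F=(\bV,Z)$ is a function of $\bY$. Let
$r=\bE[\rho(\bU,\bV)-\rho(\bU,\bV^*)]\ge0$ be the saving in distortion. We will
arrange that
\begin{equation}
\label{window}
I(S;B)-\lambda r\le
\begin{cases}
TC&\mbox{if }\bE\theta>D_1,\\
TC-c_0\sqrt{T\ln T}&\mbox{if }\bE\theta\le D_1 .
\end{cases}
\end{equation}
If $\bE\theta>D_1$, or if (\ref{near}) fails, take $B=F$ and $\bV^*=\bV$. Then
(\ref{window}) holds, since $I(S;F)=I(\bX;F)$.

In the remaining case, $\bE\theta\le D_1$ and Lemma 1 applies. Since
$\ln s\le\epsilon T$, it yields
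\begin{align*}
T(C+N')&\le H_\eta(F)\le T(\ln M+\epsilon),\\
TN'&\le H_\eta(F|\bX)=H_\eta(F|S)\le\ln s+\sum_tH_\eta(V_t|U_t)
\le T[\epsilon+\Phi(\bE_\eta\theta)],
\end{align*}
where the sum is over the window and the last step uses the concavity of
$\Phi$. By the first line and (\ref{margin}), $\Phi(D_2)<N'-\epsilon$. The
second line then gives $\bE_\eta\theta>D_2$.

Let $\bY'$ be a second response of $W^T$ to $\bX$, conditionally independent of
everything else given $S$. Let $\bV'$ and $\theta'$ be the reproduction and the
normalized distortion that it would have produced. Define
$$\calE=\{\theta-\theta'\ge\delta\},\qquad q=\Pr\{\calE\}.$$
If $\bY$ is drawn through $W_\eta$ while $\bY'$ is drawn through $W$, the mean
of $\theta-\theta'$ is at least $2\delta$, so $\calE$ has probability at least
$\delta/\rmax$. By (\ref{cm}),
\begin{equation}
\label{q}
q\ge(\delta/\rmax)^2\,T^{-1/4}.
\end{equation}
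On $\calE$, let $(\bY^*,\bV^*)=(\bY',\bV')$, and otherwise let
$(\bY^*,\bV^*)=(\bY,\bV)$. Take $B=(\bV^*,Z)$. Then $r\ge q\delta T$. The
message $B$ is determined by $\bY^*$, the indicator of $\calE$, and, only when
$\calE$ occurs, the state $Z$. Hence
$$I(S;B)\le I(S;\bY^*)+\ln2+q\ln s .$$
Given $S$, the law of $\bY^*$ is at most $2W^T(\cdot|\bX)$. Using $Q^T$ as a
reference distribution and extending $\imath$ additively, we obtain
$$I(S;\bY^*)\le\ln2+\bE\max\{\imath(\bX,\bY),\imath(\bX,\bY')\}
\le\ln2+TC+\imax\sqrt T .$$
The last step holds because, given $S$, the two variables are i.i.d.\ with mean
at most $TC$ and variance at most $T\imax^2$. Since
$\ln s\le\lambda\delta T/2$, it follows that
$$I(S;B)-\lambda r\le TC+\imax\sqrt T+2\ln2-\tfrac12q\lambda\delta T .$$
By (\ref{q}), the subtracted term is at least a constant times $T^{3/4}$. Thus
(\ref{window}) holds if $A$, and hence $T$, is large enough. This completes the
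construction.

We now remove the conditioning and sum over the windows. By Markov's
inequality,
$$\sum_j\frac{T_j}{\ell}\Pr\{\bE[\theta_j|G_{j-1}]\le D_1\}
\ge1-\frac{\bar D}{D_1}\ge1-\frac{D_0}{D_1}.$$
Also, $\sqrt{(\ln T_j)/T_j}\ge\omega(s)/(2\sqrt A)$, because
$\ln s\le T_j\le4A\ln s$. Let
$$a=\min\left\{\frac C2,~\frac{c_0(1-D_0/D_1)}{2\sqrt A}\right\},\qquad
R=C+\frac{\ln s}{\ell}-a\,\omega(s)\ge\frac C2,$$
and let $\bar r$ be the total expected saving, divided by $\ell$. The chain
rule, (\ref{window}) and $I(S;Z_0)\le\ln s$ give
$$I(S;G_m)\le\ell(R+\lambda\bar r).$$
The reproduction $(\bV_1^*,\ldots,\bV_m^*)$ is a function of $G_m$, and its
expected distortion per letter is $\bar D-\bar r$. Since $U^\ell$ is a function
of $S$, we conclude from (\ref{lip}) that
$$\bar D-\bar r\ge\hat D_\ell(R+\lambda\bar r)
\ge\hat D_\ell(R)-\frac{\lambda\rmax}{R}\,\bar r\ge\hat D_\ell(R)-\bar r .$$
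Thus $\bar D\ge\hat D_\ell(R)$, which proves Theorem 2. $\Box$

\vspace{0.3cm}

As in \cite{Merhav14}, a more explicit bound is available for a {\it difference
distortion measure}. By this we mean that $\calU=\calV$ is an abelian group and
$\rho(u,v)=\varrho(v-u)$, where $\varrho$ vanishes only at $0$. Then $\Phi(D)$
is the largest entropy of a group--valued variable whose mean $\varrho$--value
is at most $D$. Let $\Psi$ be the inverse of $\Phi$ on $[0,\ln J]$, extended by
$0$ to negative arguments. Let $c(u^n)$ be the number of phrases in the
incremental parsing of $u^n$ \cite{ZL78}. We use the inequality
\cite[eq.\ (21)]{Merhav13}
\begin{equation}
\label{lz}
\frac{H(U^\ell)}{\ell}\ge\frac{c(u^n)\ln c(u^n)}{n}-\delta(\ell,n),
\end{equation}
where $\delta(\ell,n)$ does not depend on $u^n$ and
$\lim_{n\to\infty}\delta(\ell,n)\le1/\ell$.

\begin{corollary}
For a difference distortion measure, under the conditions of Theorem 2,
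$$\bar D\ge\min\left\{D_0,~\Psi\left(\frac{c(u^n)\ln c(u^n)}{n}-C
+a\,\omega(s)-\frac{\ln s}{\ell}-\delta(\ell,n)\right)\right\}.$$
Consequently, with ${\rm LZ}(\bu)=\limsup_n\frac1nc(u^n)\ln c(u^n)$,
$$\calD_s(\bu)\ge\min\{D_0,~\Psi({\rm LZ}(\bu)-C+a\,\omega(s))\}.$$
\end{corollary}

\noindent{\it Proof of Corollary 1.}
A test channel with distortion $D$ per letter satisfies
$H(U^\ell|\tilde V^\ell)\le H(\tilde V^\ell-U^\ell)\le\ell\Phi(D)$. This gives
the Shannon lower bound
\begin{equation}
\label{slb}
\hat D_\ell(R)\ge\Psi\left(H(U^\ell)/\ell-R\right).
\end{equation}
Combine it with (\ref{main}) and (\ref{lz}). For the second assertion, let
$n\to\infty$ and then $\ell\to\infty$. $\Box$

\vspace{0.3cm}

For a binary sequence, a BSC and Hamming distortion, this covers the entire
range below the maximal complexity. If ${\rm LZ}(\bu)<\ln2$, choose $D_0<p$
with $h(D_0)>{\rm LZ}(\bu)-C$. After decreasing $a$ if necessary, we get
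$$h(\calD_s(\bu))\ge{\rm LZ}(\bu)-C+a\,\omega(s),$$
where $a>0$ depends only on $p$ and ${\rm LZ}(\bu)$. At
${\rm LZ}(\bu)=\ln2$, uncoded transmission shows that no such term exists.

\section{Tightness of the Bounds}

The following direct theorem is based on separate source and channel coding,
as in \cite{Ziv80}. We include it in order to track the number of states.

\begin{theorem}
For every positive integer $k$, there is a constant $b$, depending only on $k$,
$W$ and $\rho$, with the following property. For all sufficiently large $s$,
every $d$, and every $u^n$ with $n$ divisible by $k$, there are an encoder and
an $s$--state decoder without a counter such that
\begin{equation}
\bar D\le\check D_k(C-b\,\omega(s))+b\left(\frac1{\ln s}+\frac{\ln s}{n}\right).
\end{equation}
If $\sigma^2=0$, the same holds with $\omega(s)$ replaced by $\omega(s)^2$.
\end{theorem}

\noindent{\it Proof of Theorem 3.}
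Let $T=mk$ be the largest multiple of $k$ with $T(LM)^T\le s$, so that
$T=\Theta(\ln s)$. Divide the source into frames of length $T$. Let $\Gamma$
attain $\check D_k(R)$, where $R$ will be chosen shortly. The implied constants
below do not depend on $\Gamma$.

Consider a frame whose $k$--blocks have the empirical distribution $P$. Round
$P\times\Gamma$ to a joint type with first marginal $P$, changing each entry by
at most $1/m$. The distortion changes by $O(1/m)$. Since
${\rm Cap}(\Gamma)\le kR$, the mutual information of this type is at most
$kR+O((\ln m)/m)$. A word drawn uniformly from the type class of the second
marginal forms this joint type with the given frame with probability at least
$e^{-TR-O(\ln T)}$ \cite[Chapter 2]{CK11}. There are $J^T$ frames and
polynomially many types. By the union bound, there is therefore a single
codebook of size $e^{TR+O(\ln T)}$ that represents every frame with its
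assigned joint type. The distortion of $P\times\Gamma$ is linear in $P$, so the
complete frames contribute at most $\check D_k(R)+O(1/T)$ to $\bar D$ in the
absence of channel errors.

By Feinstein's lemma (see \cite[Theorem 1]{PPV10}), for every $R'$ with
$e^{TR'}$ an integer, there is a channel code of length $T$ and size $e^{TR'}$
whose maximal error probability is at most
$$\Pr\left\{\sum_{t=1}^T\imath(X_t,Y_t)\le TR'+\ln T\right\}+\frac1T ,$$
where the inputs are i.i.d.\ with a law in $\Pi$. By Hoeffding's inequality,
our codebook can thus be indexed with error probability at most $2/T$ when
$R=C-b'\sqrt{(\ln T)/T}$, for a suitable constant $b'$. If $\sigma^2=0$, the sum
can be made equal to $TC$ with probability one, and $R=C-b'(\ln T)/T$
suffices.

The decoder stores its phase within the frame, the channel outputs of the
current frame, and the last decoded word. This takes at most $T(LM)^T$ states.
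For $j\ge1$, the index of the frame at positions $jT+1,\ldots,(j+1)T$ is sent
at times $(j-1)T+d+1,\ldots,jT+d$, and its reproduction is emitted during the
next $T$ time units. Channel errors cost at most $2\rmax/T$. The first frame
and an incomplete last frame cost at most $2T\rmax/n$. Since
$\sqrt{(\ln T)/T}=\Theta(\omega(s))$, the theorem follows. $\Box$

\vspace{0.3cm}

The first consequence is that Theorem 1 is asymptotically tight for each
individual sequence. This is a coding theorem of the kind stated in
\cite[Theorem 3]{Ziv80}, where a differently defined distortion--rate function
is used.

\begin{corollary}
For every infinite sequence $\bu$,
$$\lim_{s\to\infty}\calD_s(\bu)
=\lim_{\ell\to\infty}\limsup_{n\to\infty}\check D_\ell(C).$$
\end{corollary}

\noindent{\it Proof of Corollary 2.}
Let $D_\ell^\infty=\limsup_n\check D_\ell(C)$. By Theorem 1 and (\ref{lip}),
$\calD_s(\bu)\ge D_\ell^\infty-\rmax(\ln s)/(\ell C)$ for every $\ell$, so
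$\calD_s(\bu)\ge\limsup_\ell D_\ell^\infty$. By Theorem 3 and (\ref{lip}),
$\lim_s\calD_s(\bu)\le D_k^\infty$ for every $k$. $\Box$

\vspace{0.3cm}

The second consequence is that the order of the negative term in Theorem 2 is
optimal. Call $\bu$ {\it normal} if, for every $\ell$, the empirical
distribution of its non--overlapping $\ell$--blocks tends to the uniform
distribution.

\begin{corollary}
Consider a difference distortion measure, assume that $C<\ln J<C+N(W)$, and let
$D^*=\Psi(\ln J-C)$.

(a) For every normal sequence,
$$\calD_s(\bu)=D^*+\Theta\left(\sqrt{\frac{\ln\ln s}{\ln s}}\right).$$

(b) For a uniform memoryless source, the least expected distortion of a joint
source--channel block code of length $T$ is
$$D^*+\Theta\left(\sqrt{\frac{\ln T}{T}}\right).$$
\end{corollary}

\noindent{\it Proof of Corollary 3.}
Apply Theorem 2 with $D_0=\rmax$ and use (\ref{slb}). Letting $n\to\infty$, and
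then $\ell\to\infty$ through multiples of the period, we see that every
$s$--state decoder, with or without a counter, has asymptotic distortion at
least $\Psi(\ln J-C+a\,\omega(s))$ on a normal sequence. In the other
direction, a test channel that adds independent noise of maximal entropy shows
that $\check D_1(R)\le\Psi(\ln J-R)$ for every sequence. Theorem 3 therefore
gives $\calD_s(\bu)\le\Psi(\ln J-C+b\,\omega(s))+b/\ln s$. The function $\Psi$
is convex and strictly increasing on $[0,\ln J]$, so its difference quotients
near the interior point $\ln J-C$ lie between two positive constants. This
proves (a).

A block decoder of length $T$, applied repeatedly, is a decoder with $(LM)^T$
states, a modulo--$T$ counter and delay $T$. On a normal sequence, the
asymptotic distortion of the block code equals its expected distortion for the
uniform source. The lower bound just obtained, with $s=(LM)^T$, gives the lower
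bound in (b). The upper bound is attained by the block code in the proof of
Theorem 3, with $k=1$. $\Box$

\vspace{0.3cm}

To recover the problem of \cite{KOP20}, suppose that $\alpha$ uses of a BSC are
available for every $\beta$ source bits, where $\alpha>\beta$. Take the group
$\{0,1\}^\beta$ with the Hamming weight, and let $W$ consist of $\alpha$ uses of
the BSC. By Proposition 1(b), $C+N(W)=\alpha\ln2>\ln J$. Hence Corollary 3(b)
applies whenever the limiting distortion is positive.

Two questions remain open. First, the constants in Theorem 2 come from a
compactness argument, and we have not determined the best coefficient of
$\omega(s)$. Second, when (\ref{hyp}) fails and uncoded transmission is not
optimal, we do not know the order of the loss. The main example is bandwidth
compression, $\alpha<\beta$, which is also outside the reach of \cite{KOP20}.
In that case, Theorems 1 and 3 show only that the excess distortion of a normal
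sequence lies between $0$ and $O(\omega(s))$. For channels of zero dispersion,
the last assertion of Theorem 3 shows that it is $O(\omega(s)^2)$, so that
Corollary 3(a) does not extend to them.

\section*{Appendix}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

{\it Proof of Proposition 1.}

(a) Take
$$\psi(x,y)=-\frac{1}{2\imax}\Big[\imath(x,y)-\sum_{y'}W(y'|x)\imath(x,y')\Big].$$
For $P\in\Pi$, we have $\ln\mu_{P,y}(x)=\ln P(x)+\imath(x,y)$, so (\ref{gamma})
gives $\gamma_0(P)\ge\sigma^2/(2\imax)$. Every admissible $\nu$ therefore
satisfies
\begin{equation}
\label{pos}
\bE\gamma_0(\pi)>0 .
\end{equation}
Suppose that $N(W)=0$. For each $k$, the set of admissible laws with
$N_k(\nu,0)=0$ is then non--empty and compact. These sets decrease with $k$, so
they have a common element $\nu$. Under this law, $Y$ is conditionally
independent of the infinite sequence $X_1',X_2',\ldots$ given $X$. The
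empirical distribution of this sequence converges almost surely to
$\mu_{\pi,Y}$. Hence $Y$ is also conditionally independent of $\mu_{\pi,Y}$
given $X$. The variable $-\ln\mu_{\pi,Y}(X)$ is non--negative with mean at most
$\ln K$, and $\bE[\psi(X,Y)|X]=0$. Thus
$$\bE\gamma_0(\pi)=-\bE[\psi(X,Y)\ln\mu_{\pi,Y}(X)]=0,$$
which contradicts (\ref{pos}).

(b) Let $\nu^*$ be the point mass at $P^*$. Under $\nu^*$, the law of the
samples depends on $(X,Y)$ only through $\tilde Y$, and distinct values of
$\tilde Y$ give distinct laws. By the law of large numbers, $N_k(\nu^*,0)$
increases to $H(\tilde Y|X)$ as $k\to\infty$. Since $\nu^*$ is admissible for
every direction, $N(W)\le H(\tilde Y|X)$.

For the reverse inequality, it suffices to find a direction for which $\nu^*$
is the only admissible law. Let $y_0$ satisfy $w_0=\min_xW(y_0|x)>0$, and take
$$\psi(x,y)=w_0\left[\frac{1\{y=y_0\}}{W(y_0|x)}-1\right].$$
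Writing $\pi W$ for the output distribution induced by $\pi$, we get from
(\ref{gamma})
\begin{equation}
\frac{\gamma_0(\pi)}{w_0}=H(\pi W)+\ln(\pi W)(y_0)
-\sum_x\pi(x)\left[H(W(\cdot|x))+\ln W(y_0|x)\right].
\end{equation}
This is a strictly concave function of $\pi W$ plus a linear function of
$\pi$. By Jensen's inequality, an admissible $\nu$ must satisfy
$\pi W=\bar\pi W=Q$ almost surely. Since $\bar\pi=P^*$, the support of $\pi$ is
almost surely contained in that of $P^*$, where $D(W(\cdot|x)\|Q)=C$. It
follows that $I_0(\pi)=C$, and so $\pi=P^*$ almost surely.

Finally, $\tilde Y$ is a sufficient statistic for $X$. Hence
$I(X;\tilde Y)=C$, and $C+N(W)=H(\tilde Y)$. $\Box$

\begin{thebibliography}{AA}

\bibitem{BOS24}
T.~Berg, O.~Ordentlich, and O.~Shayevitz, ``Statistical inference with limited
memory: a survey,'' arXiv:2312.15225.

\bibitem{CK11}
I.~Csisz\'ar and J.~K\"orner, {\it Information Theory: Coding Theorems for
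Discrete Memoryless Systems}, 2nd ed., Cambridge University Press, 2011.

\bibitem{GRV03}
M.~Gastpar, B.~Rimoldi, and M.~Vetterli, ``To code, or not to code: lossy
source--channel communication revisited,'' {\it IEEE Trans.\ Inform.\ Theory},
vol.\ 49, no.\ 5, pp.\ 1147--1158, 2003.

\bibitem{KOP20}
Y.~Kochman, O.~Ordentlich, and Y.~Polyanskiy, ``A lower bound on the expected
distortion of joint source--channel coding,'' {\it IEEE Trans.\ Inform.\
Theory}, vol.\ 66, no.\ 8, pp.\ 4722--4741, 2020.

\bibitem{MMRU09}
C.~M\'easson, A.~Montanari, T.~Richardson, and R.~Urbanke, ``The generalized
area theorem and some of its consequences,'' {\it IEEE Trans.\ Inform.\
Theory}, vol.\ 55, no.\ 11, pp.\ 4793--4821, 2009.

\bibitem{Merhav13}
N.~Merhav, ``Perfectly secure encryption of individual sequences,''
{\it IEEE Trans.\ Inform.\ Theory}, vol.\ 59, no.\ 3, pp.\ 1302--1310, 2013.

\bibitem{Merhav14}
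N.~Merhav, ``On the data processing theorem in the semi--deterministic
setting,'' arXiv preprint, April 2013; {\it IEEE Trans.\ Inform.\ Theory},
vol.\ 60, 2014.

\bibitem{Merhav22}
N.~Merhav, ``Finite--state source--channel coding for individual source
sequences with source side information at the decoder,'' arXiv:2107.08778,
2021.

\bibitem{Merhav26}
N.~Merhav, ``Fano's inequality and channel capacity in the
individual--sequence regime,'' arXiv:2611.06182, 2026.

\bibitem{MM09}
M.~M\'ezard and A.~Montanari, {\it Information, Physics, and Computation},
Oxford University Press, 2009.

\bibitem{PPV10}
Y.~Polyanskiy, H.~V.~Poor, and S.~Verd\'u, ``Channel coding rate in the finite
blocklength regime,'' {\it IEEE Trans.\ Inform.\ Theory}, vol.\ 56, no.\ 5,
pp.\ 2307--2359, 2010.

\bibitem{SV97}
S.~Shamai and S.~Verd\'u, ``The empirical distribution of good codes,''
{\it IEEE Trans.\ Inform.\ Theory}, vol.\ 43, no.\ 3, pp.\ 836--846, 1997.

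\bibitem{WX09}
X.~Wu and L.-L.~Xie, ``Asymptotic equipartition property of output when rate
is above capacity,'' arXiv:0908.4445, 2009.

\bibitem{Ziv80}
J.~Ziv, ``Distortion--rate theory for individual sequences,''
{\it IEEE Trans.\ Inform.\ Theory}, vol.\ IT--26, no.\ 2, pp.\ 137--143, 1980.

\bibitem{ZL78}
J.~Ziv and A.~Lempel, ``Compression of individual sequences via variable--rate
coding,'' {\it IEEE Trans.\ Inform.\ Theory}, vol.\ IT--24, no.\ 5,
pp.\ 530--536, 1978.

\end{thebibliography}
\end{document}
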